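\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A dividing line for saturated models of stable theories in uncountable languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathfrak C}}
\def\B{{\mathbb B}}
\def\PP{{\mathcal P}}
\def\QQ{{\mathcal Q}}
\def\tp{{\rm tp}}
\def\stp{{\rm stp}}
\def\acl{{\rm acl}}
\def\fr{{\rm fr}}
\def\ind{\downarrow}
\def\abar{\bar a}
\def\bbar{\bar b}
\def\vbar{\bar v}
\def\bp{\noindent{\bf Proof.}\quad}
\def\ep{\hfill$\Box$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We construct a stable, shallow theory with NDOP and enough regular types,
of size continuum, that has the maximal number of $|T|^+$-saturated models.
So the dividing line of the superstable case is wrong in uncountable
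languages. With NDOP replaced by its infinitary form, we prove the
nonstructure half of the Main Gap for every stable theory. We prove the
structure half for a class that includes all theories with enough regular
types, all 1-based theories and all nonmultidimensional theories.
\end{abstract}

\section{Introduction}

Two properties govern the sufficiently saturated models of a superstable
theory. By Chapter~X of \cite{Shc}, if the theory has NDOP and is shallow then
each such model is prime over a well-founded tree of small models, and
otherwise their number is maximal. It is an old problem whether there is a
similar Main Gap for the $|T|^+$-saturated models of a strictly stable theory
$T$. Shelah poses it, for both countable and uncountable languages, in
Section~3 of \cite{Sh1238}.

The evidence has pointed to the same dividing line.
Hart, Pillay and Starchenko \cite{HPS} proved the Main Gap for 1-based theories
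in any language, with NDOP as the hypothesis of their structure theorem
(see also \cite{Hy}). Laskowski and Shelah \cite{LSh} showed that the saturated
models of a countable, shallow, stable theory with NDOP decompose. In
\cite{LSh2} they single out a possible lack of regular types as the main
obstacle for such theories. Say that $T$ has {\em enough regular types\/} if
every nonalgebraic type is nonorthogonal to a regular one.

Here we show that in uncountable languages this line is wrong, even when there
are enough regular types, and we find the right one for a large class of
theories. Two notions are involved. The first is `$\mu$-NDOP for all $\mu$' in
the terminology of \cite{LSh}. For now, `a-model' can be read as
`$|T|^+$-saturated model.'

\begin{Definition}\label{main}{\em
A stable theory has {\em $\infty$-NDOP\/} if, whenever $\{M_i:i\in J\}$ is a
nonempty family of a-models that contain and are independent over an a-model
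$M$, and $N$ is primary over their union, every nonalgebraic type over $N$ is
nonorthogonal to some $M_i$. NDOP is the case $|J|=2$.

The theory is {\em steady\/} if, whenever a type $r$ is orthogonal to
$\emptyset$ and nonorthogonal to an a-model $M$, some nonalgebraic $q\in S(M)$
is orthogonal to every type that is orthogonal to $r$.}
\end{Definition}

Theories with enough regular types are steady, as are theories of finite
weight, 1-based theories and nonmultidimensional theories
(Lemma~\ref{steady}). Our results are as follows.
\begin{itemize}
\item The Main Gap holds for steady theories in languages of any size, with
dividing line `$\infty$-NDOP and shallow.' The nonstructure half needs no
steadiness and covers singular cardinals (Theorem~\ref{gap}).
\item There is a shallow theory of size $2^{\aleph_0}$, with NDOP and enough
regular types, that has $2^\lambda$ $|T|^+$-saturated models in every large
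$\lambda=\lambda^{|T|}$ (Theorem~\ref{counter}).
\item For theories with enough regular types, NDOP and NDIDIP together imply
$\infty$-NDOP if and only if there is no measurable cardinal. Whether NDOP
alone implies it when $|T|=\aleph_1$ is independent of ZFC
(Theorem~\ref{meas}).
\end{itemize}
We do not prove the Main Gap for all stable theories. The case left open is
that of a shallow theory with $\infty$-NDOP that is not steady.

Regular types are not used in the proof of Theorem~\ref{gap}. They are replaced
by a complete Boolean algebra of types, of the kind familiar from
pure-injective modules \cite{Prest}, and by an exhaustion argument modelled on
Maharam's theorem \cite{Mah}. Dimension theory without regular types goes back
to Chapter~V of \cite{Shc}, to \cite{Sh429} and to \cite{Her}, and we claim no
priority for the preparatory material through Lemma~\ref{maharam}. The coding
of stationary sets by ladders is Shelah's, and the use of Baire category in
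Theorem~\ref{meas} is adapted from the countable case in \cite{LSh}.

{\bf From now on $T=T^{\rm eq}$ is complete and stable with infinite models,
$\kappa\ge\kappa(T)$ is regular and uncountable, and
$\theta=(2^{|T|})^{<\kappa}$.} An {\em a-model\/} is an
${\bf F}^a_\kappa$-saturated model, and $I(\lambda)$ is the number of a-models
of size $\lambda$ up to isomorphism. If $\kappa=|T|^+$, the a-models are the
$|T|^+$-saturated models and $\theta=2^{|T|}$.

A set or tuple is {\em short\/} if it has size $<\kappa$ and {\em small\/} if
it has size $\le\theta$. A {\em type\/} is the complete type of a short tuple
over the monster model $\C$, and a strong type is identified with its global
nonforking extension. A type $p$ is {\em based on\/} $A$ if it does not fork
over $A$, and $p|A$ is its restriction to $\acl(A)$. At most $\theta$ types are
based on a small set. We write $A\ind_B C$ for independence. {\em Primary\/}
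means ${\bf F}^a_\kappa$-primary, and $M[A]$ is a primary model over $MA$.
We use the following standard facts; see Chapters III--V of \cite{Shc} and
\cite{Mak}.
\begin{enumerate}
\item[(F1)] There is a primary model over $A$ inside any a-model containing
$A$. It is unique up to isomorphism over $A$ and has size at most
$(|A|+\theta)^{<\kappa}$. A short tuple $a$ lies in some such model if and only
if $\stp(a/B)\vdash\tp(a/A)$ for a short $B\subseteq A$.
\item[(F2)] If $M$ is an a-model and $A\ind_M C$, then $M[A]\ind_M C$, and a
construction of $M[A]$ over $MA$ is also one over $MAC$.
\item[(F3)] Types over an a-model $M$ are orthogonal if they are almost
orthogonal. Hence if $A$ dominates $B$ over $M$, every type orthogonal to
$\tp(A/M)$ is orthogonal to $\tp(B/M)$.
\item[(F4)] If $p\perp\stp(b_i/Bb_{<i})$ for all $i$, then
$p\perp\stp(\bbar/B)$.
\item[(F5)] If $p$ is based on $B$, $p\perp A$ and $B\ind_A C$, then
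$p\perp AC$.
\item[(F6)] Let $\{B_i\}$ be independent over $A$ and let $X$ be a set. One can
discard some of the $B_i$ (fewer than $\kappa$ if $X$ is short, at most $|X|$
otherwise) so that the union of the rest is independent over $A$ from $X$
together with the discarded ones.
\end{enumerate}

\section{The algebra of types}

This section rests on the following observation.

\begin{Lemma}\label{self}
Suppose $A\subseteq B$ and $\stp(c/B)\perp\stp(c/A)$. Then $D\ind_A B$ implies
$D\ind_A c$.
\end{Lemma}

\bp Let $p=\stp(c/A)$. Choose a Morley sequence $c=c_0,c_1,\dots$ in
$\stp(c/AD)$ with $c_1c_2\ldots\ind_{AD}Bc$. Then $Dc_1c_2\ldots\ind_A B$.
Suppose that any $n$ terms of the sequence are independent over $A$. Then
$c_1\dots c_n$ realizes $p^{(n)}|B$, so it is independent from $c$ over $B$,
and hence over $A$. By indiscernibility any $n+1$ terms are independent over
$A$. Thus we have a Morley sequence over $A$. Its average type extends
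$\stp(c/AD)$ and does not fork over $A$.
\ep

\begin{Definition}{\em Let $N$ be an a-model and $X\subseteq N$. We say that
$X$ {\em settles\/} a type $t$ (in $N$) if $t$ is based on $X$ and
$t|X\vdash t|N$. A type $q$ based on $N$ is {\em free over $X$\/} (in $N$) if
$q|XB$ is realized in $N$ for every short $B\subseteq N$.}
\end{Definition}

\begin{Lemma}\label{free}
A type $q$ based on $N$ is free over $X$ if and only if it is orthogonal to
every type that is settled by $XC$ for some short $C\subseteq N$.

In that case, if $q$ is based on $X$, $c\in\C$ realizes $q|X$, and
$C\subseteq N$ is short, then $q|X\cup\stp(c/C)$ is realized in $N$.
\end{Lemma}

\bp Suppose $q$ is free over $X$, $XC$ settles $t$, and $q\not\perp t$. By (F3)
there are realizations $c,d$ of $q|N$ and $t|N$ that are dependent over $N$.
Choose a short $B$ with $C\subseteq B\subseteq N$ and $cd\ind_B N$. Let
$c'\in N$ realize $q|XB$, and choose $d'$ with $\stp(c'd'/B)=\stp(cd/B)$ and
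$d'\ind_{Bc'}X$. Then $d'$ realizes $t|XB$ and forks with $c'$ over $B$, which
is impossible.

Now assume the orthogonality condition. It passes from $X$ to $XB$ for short
$B$, so it suffices to prove the last sentence of the Lemma. There is no
forking chain of length $\kappa$. So for some short $C'$ with
$C\subseteq C'\subseteq N$, the type $\stp(c/XC)$ has an extension $t$ to
$\acl(XC')$ that has no forking extension to $N$. Then $XC'$ settles $t$, so
$t\perp q$. Choose a short $D$ with $C'\subseteq D\subseteq XC'$ on which $t$
is based, and a short $A\subseteq X$ on which $q$ is based, with $D\ind_A X$.
Let $c'\in N$ realize $t|AD$. Then $\stp(c'/AD)\perp\stp(c'/A)$, so
$c'\ind_A X$ by Lemma~\ref{self}.
\ep

Write $p\le q$ if every type orthogonal to $q$ is orthogonal to $p$.

\begin{Proposition}\label{meet}
If $p\not\perp q$, then there is a nonalgebraic $r$ with $r\le p$ and $r\le q$.
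\end{Proposition}

\bp Suppose not. Let $p,q$ be based on an a-model $M$. Let $\PP$ and $\QQ$ be
the sets of types based on $M$ that are orthogonal to $p$ and to $q$,
respectively.

\medskip
\noindent{\bf Claim.} A type $s$ that is orthogonal to every member of
$\PP\cup\QQ$ is orthogonal to $p$.
\medskip

\bp Let $s$ be based on a short $B$. First suppose that $t$ is orthogonal to
$p$ or to $q$ and is based on a short $D$ with $D\ind_M B$. Choose a short
$A\subseteq M$ on which $p,q$ are based, with $DB\ind_A M$, and realize
$\stp(D/A)$ by $D'\subseteq M$. Some automorphism over $\acl(AB)$ takes $D$ to
$D'$. It fixes $s$ and takes $t$ into $\PP\cup\QQ$. Hence $s\perp t$.

Let $c$ realize $p|M$. We build a chain of a-models starting with $M_0=M$ and
taking primary models at limits. If $c\notin M_i$, then $\tp(c/M_i)$ is not
below both $p$ and $q$. So it is nonorthogonal to some $t_i$ that is orthogonal
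to $p$ or to $q$. After conjugating over a short base for $p$, $q$ and
$\tp(c/M_i)$, we may assume that $t_i$ is based on $M_i$. Let $b_i$ realize
$t_i|M_i$ and fork with $c$ over $M_i$, and put $M_{i+1}=M_i[b_i]$. For some
$\gamma<\kappa$ we have $c\in M_\gamma$. Conjugating over $M$, assume
$M_\gamma\ind_M B$. Then $s$ is orthogonal to every $t_i$, so
$s\perp\tp(M_\gamma/M)$ by (F2)--(F4).
\ep

Let $X$ and $Y$ consist of $\kappa$ realizations of each member of $\PP$ and of
$\QQ$, respectively, all independent over $M$. In $N=M[X][Y]$ the members of
$\PP\cup\QQ$ are free over $M$, by (F6). By the Claim and Lemma~\ref{free}, so
is $p$. Let $c\in N$ realize $p|M$. Since $p\perp\tp(M[X]/M)$, it realizes
$p|M[X]$. But $Y$ dominates $c$ over $M[X]$, so $p\perp q$, a contradiction.
\ep

Thus two nonalgebraic types are incompatible under $\le$ exactly when they are
orthogonal, and $\le$ is separative. Let $\B$ be its Boolean completion and
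$[p]$ the image of $p$, with $[p]=0$ for algebraic $p$. So $p\perp q$ if and
only if $[p]\wedge[q]=0$, and products of types correspond to joins. We often
identify $p$ with $[p]$. Put
$$[A/B]=\bigvee\{[\stp(a/B)]:a\hbox{ a finite tuple from }A\},$$
$$e(A)=\bigvee\{[p]:p\hbox{ is based on }A\}.$$
An element of $\B$ is {\em over\/} an a-model $M$ if it is a join of types
based on $M$. By (F3), an a-model $M\subseteq N$ settles a type $q$ based on
$M$ if and only if $[q]\wedge[N/M]=0$.

\begin{Lemma}\label{cc}
Let $p$ be based on an a-model $M$.
\begin{enumerate}
\item Antichains below $[p]$ have size $<\kappa$, and every element below $[p]$
has the form $[q]$.
\item If $f$ is over $M$, or is invariant under all automorphisms of $\C$, then
$[p]\wedge f$ and $[p]\setminus f$ have the form $[q]$ with $q$ based on $M$.
The elements over $M$ are closed under joins, differences and nonempty meets.
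\item Every atom below $[p]$ is over $M$.
\end{enumerate}
\end{Lemma}

\bp (1) Take pairwise orthogonal nonalgebraic types below $p$, and an a-model
on which they and $p$ are based. Over it, each has a realization that forks
with a fixed realization of $p$. These realizations are independent, so there
are fewer than $\kappa$ of them. Any element below $[p]$ is the join of an
antichain of types, hence is represented by their product.

(2) If $f$ is over $M$, then by (1) $[p]\wedge f=[p]\wedge[p']$ for some $p'$
based on $M$. So in both cases there is a short $A\subseteq M$ such that the
automorphisms over $\acl(A)$ fix $[p]\wedge f$ and $[p]\setminus f$. Conjugate
a base of a representing type into $M$ over $\acl(A)$. The last sentence
follows.

(3) Let the atom be $[r]$, with $r$ based on a short $B$. Choose a short
$A\subseteq M$ on which $p$ is based, with $B\ind_A M$. The conjugates of $[r]$
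along a Morley sequence of length $\kappa$ in $\stp(B/A)$ are atoms below
$[p]$, so two of them are equal. Hence $[r]$ equals each of its independent
conjugates over $\acl(A)$, and one of those is based on $M$.
\ep

By (2), the conclusion of $\infty$-NDOP says that $e(N)=\bigvee_i e(M_i)$.

\begin{Lemma}\label{steady}
\begin{enumerate}
\item If $T$ is steady and $M$ is an a-model, then every
$f\le e(M)\setminus e(\emptyset)$ is over $M$.
\item If every nonalgebraic type is nonorthogonal to a type of finite weight,
then $\B$ is atomic.
\item If $\B$ is atomic, or $T$ is 1-based, or $T$ is nonmultidimensional, then
$T$ is steady.
\end{enumerate}
\end{Lemma}

\bp (1) Steadiness says that the types based on $M$ are dense below $f$.

(2) By the proof of Lemma~\ref{cc}(1), antichains below a type of weight $n$
have size at most $n$.

(3) Let $r\not\perp p$ with $p$ based on $M$. If $\B$ is atomic, apply
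Lemma~\ref{cc}(3) to an atom below $[p]\wedge[r]$. Suppose $T$ is 1-based. Take
an a-model $N\supseteq M$ on which $r$ is based, and realizations $c,d$ of
$p|N$ and $r|N$ that are dependent over $N$. The canonical base of
$\stp(c/Nd)$ has an element $x\notin N$, and $x\in\acl(c)\cap\acl(Nd)$. So
$\tp(x/N)$ is based on $M$ and lies below $r$. If $T$ is nonmultidimensional,
no nonalgebraic type is orthogonal to $\emptyset$.
\ep

\section{Dimensions and decompositions}

In this section $N$ is a fixed a-model. For $X\subseteq N$ let $\fr(X)$ be the
join of the types that are free over $X$. By Lemma~\ref{free}, a type based on
$N$ is free over $X$ exactly when it lies below $\fr(X)$, and
$e(N)\setminus\fr(X)$ is the join of the types settled by the sets $XC$ with
$C$ short.

\begin{Definition}{\em For a cardinal $\mu\ge\kappa$ put
$\fr_\mu=\bigwedge\{\fr(X):|X|<\mu\}$ and
$h_\mu=h_\mu(N)=\fr_\mu\setminus\fr_{\mu^+}$. A nonalgebraic type $q$ based on
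$N$ has {\em dimension $\mu$\/} if $[q]\le h_\mu$.}
\end{Definition}

The elements $\fr_\mu$ decrease continuously from $\fr_\kappa=e(N)$ to $0$. So
the $h_\mu$ are over $N$ and partition $e(N)$.

\begin{Lemma}\label{maharam}
Let $q$ have dimension $\mu$.
\begin{enumerate}
\item Some set of size $\mu$ settles $q$.
\item Suppose $q$ is based on $X\subseteq N$ and is free over $XZ$ whenever
$|Z|<\mu$. Then $N$ contains a Morley sequence $J$ in $q$ over $X$ such that
$XJ$ settles $q$.
\end{enumerate}
\end{Lemma}

\bp (1) By Lemma~\ref{cc}(1), $q$ lies below a join of fewer than $\kappa$
types, all settled by one set $Y$ of size $\mu$. Enlarge $Y$ to contain a short
base $A$ of $q$ and a Morley sequence of length $\kappa$ in $q$ over $A$. Let
$K\subseteq N$ be primary over $Y$. Then $[q]\wedge[N/K]=0$, so $K$ settles
$q$, and it remains to see that $q|Y\vdash q|K$.

Suppose $d$ realizes $q|Y$ and forks over $Y$ with some $a\in K$. Choose a
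short $B$ with $A\subseteq B\subseteq Y$, $ad\ind_B Y$ and
$\stp(a/B)\vdash\tp(a/Y)$. Some $d'\in Y$ realizes $q|B$. If
$\stp(a'd'/B)=\stp(ad/B)$, then $a'$ realizes $\tp(a/Y)$ but forks with $d'$
over $B$, which is impossible.

(2) List the finite tuples from $Y$ as $\langle y_i:i<\mu\rangle$. At stage $i$
we have a Morley sequence $J$ of size $<\mu$. If $y_i$ forks over $XJ$ with
some realization of some $q^{(n)}|XJ$, then Lemma~\ref{free} gives such a
realization in $N$, and we append it to $J$. After fewer than $\kappa$
repetitions this is no longer possible, and we pass to the next stage.

Let $J$ be the final sequence and let $d$ realize $q|XJ$. The terms added after
stage $i$, together with $d$, continue the Morley sequence that we had at the
end of that stage. Hence $d\ind_{XJ}y_i$ for all $i$. So $d$ realizes $q|Y$,
and therefore $q|N$.
\ep

The next result takes the place of the three-model lemma. A maximal a-model
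dominated by $b$ has no evident reason to settle anything. So we arrange that a
type, once it has been used at all, is exhausted immediately.

\begin{Proposition}\label{component}
Suppose $T$ is steady, $M\subseteq N$ is an a-model and $b\in N$ is a short
tuple. There is an a-model $K$ with $Mb\subseteq K\subseteq N$, dominated by
$b$ over $M$, that settles every type based on $K$ and orthogonal to $M$.
\end{Proposition}

\bp For $X\subseteq N$ let $g(X)$ be the join of $e(M)$ and the types settled
by $X$. Call a well-ordered sequence $\langle a_i\rangle$ of short tuples from
$N$, with union $X\supseteq Mb$, {\em normal\/} if $b$ dominates $X$ over $M$
and $[a_i/a_{<i}]\le g(X)$ for all $i$. An enumeration of $M$ followed by $b$
is normal. So is the union of a chain of normal sequences under end extension.

\medskip
\noindent{\bf Claim.} Let $X$ be the union of a normal sequence, and let $q$ be
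based on $Y\subseteq N$ with $[q]\wedge g(X)=0$. Then $q|AY\vdash q|XY$ for
some $A\subseteq X$ that is short if $Y$ is short, and has size at most $|Y|$
otherwise.
\medskip

\bp Closing off in $\omega$ steps, find a set $W$ of indices such that $A=a_W$
has the stated size, $Y\ind_A X$, and $a_i\ind_{a_{W\cap i}}a_{<i}$ for
$i\in W$. For $i\notin W$ it follows that $a_i\ind_{a_{<i}}A$. By (F4),
$q\perp\stp(X/A)$. Hence $q\perp\stp(X/AY)$.
\ep

In particular, if such a $q$ has dimension $\mu$, then it is free over $XY$
whenever $|Y|<\mu$.

Suppose that $X$ is not an a-model. We extend the sequence so that its union
grows. Let $M'=M[X]\subseteq N$, which is dominated by $b$ over $M$, and choose
$z_0\in M'\setminus X$. Given short tuples $z_0,\dots,z_n$ from $M'$, put
$$u_n=[z_n/Xz_{<n}],\qquad
f_n=u_n\setminus\Bigl(g(X)\vee\bigvee_{m<n}u_m\Bigr).$$
Fewer than $\kappa$ of the elements $f_n\wedge h_\mu$ are nonzero. By
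Lemmas~\ref{steady}(1) and \ref{cc}(2), each of these is represented by a type
based on $M'$. Let $z_{n+1}\in M'$ be a short tuple on which these types are
based.

The set $Z=\bigcup_n z_n$ is short. We have obtained a set $\QQ$ of pairwise
orthogonal types based on $Z$, each having a dimension and each disjoint from
$g(X)$. By the Claim and Lemma~\ref{maharam}(2), every $q\in\QQ$ has a Morley
sequence $J_q$ over $XZ$ such that $XZJ_q$ settles $q$. By orthogonality the
$J_q$ are independent over $XZ$. Append $z_0,z_1,\dots$ and then the members of
the $J_q$, and let $X'$ be the new union. The type of each new term over its
predecessors lies below $g(X)\vee\bigvee\QQ\le g(X')$. Also $b$ dominates $X'$
over $M$, since $XZ\subseteq M'$ and $\stp(X'/XZ)\perp M$. So the longer
sequence is normal.

Iterating, we reach a normal sequence whose union $K$ is an a-model. If
$e(K)\not\le g(K)$, then by Lemma~\ref{cc}(2) some nonalgebraic $q$ based on
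$K$ is disjoint from $g(K)$. The Claim gives a short $A\subseteq K$ with
$q|A\vdash q|K$. This is absurd, since $q|A$ is realized in $K$. So
$e(K)\setminus e(M)$ lies below a join of types settled by $K$, and hence is
disjoint from $[N/K]$.
\ep

Depth is measured in $\B$, by the recursion that is usual for regular types.

\begin{Definition}{\em Let $\Delta_\beta$ be the join of the types that have
depth $\le\gamma$ for some $\gamma<\beta$. A type $p$ has {\em depth
$\le\beta$\/} if $e(M')\le e(M)\vee\Delta_\beta$ whenever $M\subseteq M'$ are
a-models with $[M'/M]\le[p]$. It has {\em exact depth $\beta$\/} if, in
addition, it is nonalgebraic and disjoint from $\Delta_\beta$. The theory is
{\em shallow\/} if $\Delta_d=1$ for some ordinal $d$, the least of which is its
{\em depth.\/} Otherwise it is {\em deep.}}
\end{Definition}

Having depth $\le\beta$ passes to smaller types and to conjugates. So the
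$\Delta_\beta$ are invariant under automorphisms. They are constant from the
first repetition on, and there are at most $\theta$ types up to conjugacy.
Hence a shallow theory has depth less than $\theta^+$.

\begin{Proposition}\label{decomp}
Suppose $T$ is steady and shallow and has $\infty$-NDOP. Let $A\subseteq N$ be
small. There are a small a-model $M$ with $A\subseteq M\subseteq N$, a set $J$
of short tuples independent over $M$, and a-models $K_b\supseteq Mb$ for
$b\in J$, such that
\begin{enumerate}
\item $\tp(b/M)$ has an exact depth, and $b$ dominates $K_b$ over $M$; and
\item the $K_b$ are independent over $M$, and $N$ is primary over
$M\cup\bigcup_b K_b$.
\end{enumerate}
\end{Proposition}

\bp Closing off in $\kappa$ steps, choose $M$ with the following two properties
for every $p$ based on $M$. Each $[p]\wedge h_\mu$ is represented by a type
based on $M$; and if $p$ has a dimension $\le\theta$, then $M$ settles $p$.

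The types based on $M$ that have both a dimension and an exact depth are dense
among the nonzero elements over $M$. Indeed, let $p$ be based on $M$ and have a
dimension, and take the least $\beta$ with $[p]\wedge\Delta_{\beta+1}\ne0$.
Some $q\le p$ has exact depth $\beta$, and we can conjugate its base into $M$
over a base of $p$. So there is an antichain $\QQ$ of such types with join
$e(M)$.

For each $q\in\QQ$ of dimension $>\theta$, Lemma~\ref{maharam}(2) gives a
Morley sequence $J_q$ over $M$ such that $MJ_q$ settles $q$. Their union $J$ is
independent over $M$, and $MJ$ settles every member of $\QQ$. Choose the $K_b$
by Proposition~\ref{component}. They are independent over $M$ by domination.
Let $N'\subseteq N$ be primary over $M\cup\bigcup_b K_b$. Then $[N/N']$ is
disjoint from $e(M)$ and from each $e(K_b)\setminus e(M)$. By $\infty$-NDOP
these elements have join $e(N')$. So $[N/N']=0$, that is, $N'=N$.
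\ep

\section{Many models}

Steadiness is not assumed in this section. We fix
$\lambda=\lambda^{<\kappa}>\theta^+$. By (F6), if a nonalgebraic type is
settled in $N$ by a set of size $\mu>\theta$ and has a Morley sequence of
length $\mu$ in $N$, then it has dimension $\mu$. The following lemma disposes
of all the dimensions that we do not wish to control.

\begin{Lemma}\label{fill}
Let $N_0$ be an a-model of size $\le\lambda$, and let $f\in\B$ be disjoint from
$e(\emptyset)$. There is an a-model $N\supseteq N_0$ of size $\lambda$ such
that $e(N)\setminus f\le h_\lambda(N)$, and such that any set that settles a
type $q\le f$ in $N_0$ also settles it in $N$.
\end{Lemma}

\bp Let $N_{i+1}$ be primary over $N_i$ together with $\lambda$ realizations of
each type that is based on $N_i$ and disjoint from $f$, all independent over
$N_i$. Take primary models at limits, and let $N=\bigcup_{i<\kappa}N_i$. By
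(F2)--(F4), $[N/N_0]\wedge f=0$. Every type based on $N$ is based on some
$N_i$, so the nonalgebraic ones that are disjoint from $f$ have dimension
$\lambda$.
\ep

\begin{Lemma}\label{witness}
Suppose $\infty$-NDOP fails, and let $\rho$ be the least size of a family for
which it fails. Then $\rho<\kappa$, and $\rho$ is $2$ or an infinite regular
cardinal. There are small a-models $M$ and $M_i$ $(i<\rho)$, with the $M_i$
independent and pairwise isomorphic over $M$, a primary model $N^*$ over
$\bigcup_i M_i$, and a nonalgebraic $r$ that is based on $N^*$ and orthogonal
to every $M_i$.

For any partition of $\rho$ into fewer than $\rho$ sets $W$, there are
$K_W\subseteq N^*$, primary over $M\cup\bigcup_{i\in W}M_i$, with
$e(N^*)=\bigvee_W e(K_W)$.
\end{Lemma}

\bp Take any counterexample of size $\rho$. By (F2), a primary model over
primary models $K_W$ for the blocks is primary over $\bigcup_iM_i$. The last
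assertion follows by (F1) and the minimality of $\rho$. Hence $\rho$ cannot be
partitioned into fewer than $\rho$ sets of size $<\rho$, so it is $2$ or
regular.

A short base of $r$ is isolated over a short subset of $\bigcup_iM_i$. By (F1)
we may discard the $M_i$ that are not needed to contain this subset, so
$\rho<\kappa$. For the same reason we may replace $M$ and the $M_i$ by small
a-models. Finally, enlarge each $M_i$ to a primary model over $M_i$ and new
copies of the $M_j$ $(j\ne i)$, all independent over $M$ from one another and
from $N^*$. By (F2) and (F5), $r$ is still a counterexample.
\ep

\begin{Proposition}\label{dop}
If $\infty$-NDOP fails, then $I(\lambda)=2^\lambda$.
\end{Proposition}

\bp Fix the objects given by Lemma~\ref{witness}. Let $\sigma=\theta^+$ if
$\rho=2$, and $\sigma=\rho$ otherwise. Let $\chi>\theta^+$ be regular and let
$S\subseteq\chi$ consist of ordinals of cofinality $\sigma$. For $\delta\in S$
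choose a cofinal set $L_\delta\subseteq\delta$ of successor ordinals, of order
type $\sigma$. If $\rho=2$, the {\em edges at $\delta$\/} are the pairs
$\{v,\delta\}$ with $v\in L_\delta$. Otherwise $L_\delta$ is the only edge at
$\delta$.

A {\em system\/} for $S$ is a conjugate of the following configuration. Let
$M_v$ $(v<\chi)$ be independent copies of $M_0$ over $M$, and write
$X_W=M\cup\bigcup_{v\in W}M_v$. For each edge $E$ let $(N_E,r_E)$ be a copy of
$(N^*,r)$ over $\langle M_v:v\in E\rangle$. Choose $N_E$ independent over $X_E$
from $X_\chi$ together with all the other $N_{E'}$.

A {\em cut\/} of $E$ is a pair $(H,F)$ of the following kind. If $\rho=2$, then
$F$ consists of one point of $E$, and $H$ is the model at the other point.
Otherwise $F$ is a nonempty final segment of $E$, and $H=M$. For every cut
there is a model $K=H[X_F]$ with $[r_E]\le e(K)\setminus e(H)$. For infinite
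$\rho$ this follows from Lemma~\ref{witness}, since by minimality $r$ is
orthogonal to the primary models over proper initial segments. By (F2) and
(F5),
$$X_F\ind_M HD\quad\hbox{implies}\quad r_E\perp D.\eqno(*)$$
Primes will refer to a second system on $\chi$, which may equal the first.

\medskip
\noindent{\bf Claim 1.} Let $(H,F)$ and $(H',F')$ be cuts of $E$ and $E'$. If
$X_F\ind_M HH'X'_{F'}$ and $X'_{F'}\ind_{M'}HH'$, then $r_E\perp r'_{E'}$.
\medskip

\bp With $K$ as above, (F2) gives $K\ind_H H'X'_{F'}$. Hence
$X'_{F'}\ind_{HH'}K$, and so $X'_{F'}\ind_{M'}H'K$. By $(*)$, $r'_{E'}\perp K$.
\ep

Two distinct edges of one system have cuts with $F\cap E'=F'\cap E=\emptyset$.
So the $r_E$ are pairwise orthogonal, and $r_E\perp X_{E'}$ for $E'\ne E$.
Since also $r_E\perp M$, (F4) shows that $r_E$ is orthogonal to the type of the
whole system over $N_E$.

\medskip
\noindent{\bf Claim 2.} If $\bigvee_E[r_E]=\bigvee_{E'}[r'_{E'}]$, then
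$S\setminus S'$ is nonstationary.
\medskip

\bp Put $A_\delta=X_\delta\cup X'_\delta$. By Lemma~\ref{cc}(1), each $r'_{E'}$
is nonorthogonal to fewer than $\kappa$ of the $r_E$. So there is a club of
$\delta<\chi$ such that
$$A_\delta\ind_M X_{\chi\setminus\delta},\qquad
A_\delta\ind_{M'}X'_{\chi\setminus\delta},$$
and $r_E\perp r'_{E'}$ whenever $E$ is at a point $\ge\delta$ and $E'$ is at a
point $<\delta$. Suppose that $\delta_0<\delta$ are in this club and
$\delta\in S\setminus S'$. Every edge $E$ at $\delta$ has a partner $E'$ with
$r_E\not\perp r'_{E'}$, and $E'$ is at a point $>\delta$.

If $\rho$ is infinite, let $F=E\setminus\delta_0$ and $F'=E'\setminus\delta$.
Then $X_F\ind_M M'$ and $X'_{F'}\ind_{M'}X_F$, contradicting Claim~1.

Suppose $\rho=2$. By (F6) there is a small $W\subseteq\chi\setminus\delta$ such
that $X'_{\chi\setminus(\delta\cup W)}\ind_{M'}D$, where
$D=A_\delta M_\delta X'_W$. At most $\theta$ of the edges $E'$ at points
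$>\delta$ are contained in $\delta\cup W$. For all but $\theta$ of the
$v\in L_\delta$ we have $M_v\ind_M M_\delta X'_W$. As $|L_\delta|=\theta^+$, we
can choose such a $v$ for which $E=\{v,\delta\}$ has a partner $E'=\{y,z\}$
with $z\notin\delta\cup W$. Then $M'_z\ind_{M'}DM'_y$. So the cut
$(M'_y,\{z\})$ satisfies the second hypothesis of Claim~1 with either cut of
$E$. If $y\in W$, the first hypothesis holds for the cut $(M_\delta,\{v\})$. If
$y\notin W$, it holds for $(M_v,\{\delta\})$, since $M_\delta\ind_M A_\delta$
and $M_\delta\ind_{A_\delta}M'_yM'_z$. Either way we have a contradiction.
\ep

If $\lambda$ is regular, use a single index $j$, with $\chi_j=\lambda$ and
$\mu_j=\theta^+$. If $\lambda$ is singular, let $\chi_j=\mu_j$ run through an
increasing cofinal sequence of regular cardinals above $\theta^+$. Given sets
$S_j\subseteq\chi_j$ as above, take systems for them that are independent over
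a common $M$. For each edge $E$ of the $j$th system, add a Morley sequence
$J_E$ of length $\mu_j$ in $r_E$ over the union of the systems. Let $N_0$ be
primary over all of this. By orthogonality and (F2), $N_EJ_E$ settles $r_E$ in
$N_0$. Apply Lemma~\ref{fill} to the join of all the $r_E$. In the resulting
model $N$, $h_{\mu_j}(N)$ is the join of the types $r_E$ of the $j$th system.

By Claim~2, the isomorphism type of $N$ determines each $S_j$ modulo the
nonstationary ideal. This gives $\prod_j2^{\chi_j}=2^\lambda$ models.
\ep

\begin{Proposition}\label{deep}
Assume $\infty$-NDOP. Let $\lambda=\aleph_\alpha$ with $\nu=|\alpha|>\theta$.
If $\beta\ge1$ and $\Delta_\beta\ne1$, then
$I(\lambda)\ge\min(2^\lambda,\beth_\beta(\nu))$.
\end{Proposition}

\bp Put $m_1=\nu$ and $m_\gamma=\sum_{1\le\epsilon<\gamma}2^{m_\epsilon}$ for
$\gamma>1$. These cardinals increase strictly, and
$2^{m_\gamma}\ge\beth_\gamma(\nu)$. We produce $\min(2^\lambda,2^{m_\beta})$
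models. Lowering $\beta$, we may assume that $m_\gamma<\lambda$ for
$1\le\gamma<\beta$. Then $|\beta|\le\nu$.

A {\em position\/} is a strictly decreasing sequence of ordinals that begins
with $\beta$. Its {\em rank\/} is its last entry. To the positions $s$ of rank
$0$ assign pairwise disjoint sets $\Lambda_s$, each consisting of $\nu$
cardinals strictly between $\theta$ and $\lambda$. A {\em code\/} at $s$ is a
pair $(s,x)$ of the following kind. If $s$ has rank $0$, then $x\in\Lambda_s$.
Otherwise $x$ is a nonempty set of at most $\lambda$ codes at immediate
extensions of $s$. There are $2^{m_\gamma}$ codes at a position of rank
$\gamma$ with $0<\gamma<\beta$, and at least $\min(2^\lambda,2^{m_\beta})$ at
$\langle\beta\rangle$. The {\em width\/} of $(s,x)$ is $x$ in rank $0$,
$m_\gamma$ in rank $\gamma$ for $0<\gamma<\beta$, and $\lambda$ in rank
$\beta$.

Each code at $\langle\beta\rangle$ determines a tree $\tau$ whose root has that
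code. A node with code $(s,x)$, of positive rank and width $\mu$, has $\mu$
children with code $y$ for each $y\in x$. A node of rank $0$ and width $\mu$
has $\mu$ children, which are leaves and have no code.

Attach to $\tau$ an independent tree of small a-models $M_\eta$, as follows.
The model at the root is arbitrary. For a node $\eta$ of rank $\gamma$, with
parent $\eta^-$, put
$$u_\eta=e(M_\eta)\setminus\bigl(e(M_{\eta^-})\vee\Delta_\gamma\bigr),$$
omitting $e(M_{\eta^-})$ at the root. Let $Z_\eta$ be independent over $M_\eta$
and consist of one realization of each type that is based on $M_\eta$ and lies
below $u_\eta$. The models at the children of $\eta$ are copies of
$M_\eta[Z_\eta]$. At the root $u_\eta\ne0$, since $\Delta_\beta$ is invariant
and is not $1$.

By (F5) the $u_\eta$ are pairwise disjoint. Write $X_{\tau_0}$ for the union of
the models on a subtree $\tau_0$. By (F4), for nonempty subtrees
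$\tau_0\subseteq\tau_1$ we have
$$[X_{\tau_1}/X_{\tau_0}]\wedge u_\eta=0\quad
\hbox{if no child of $\eta$ is in $\tau_1\setminus\tau_0$.}\eqno(\dagger)$$
So in a primary model $N_0$ over $X_\tau$, the union of the models at the
children of $\eta$ settles the types below $u_\eta$ that are based on $M_\eta$.
Apply Lemma~\ref{fill} to the join $u$ of the $u_\eta$ with $\eta$ not the
root. In the resulting model $N$ we have $u=e(N)\setminus h_\lambda$, and
$u_\eta\le h_\mu$ when $\eta$ has width $\mu$. For a code $y$, let $g_y$ be the
join of the $u_\eta$ such that $\eta$ has code $y$.

Say that $g$ {\em hangs on\/} $f$ if there is a small $A\subseteq N$ with the
following property. For every small a-model $M$ with $A\subseteq M\subseteq N$,
there is an a-model $M'$ with $M\subseteq M'\subseteq N$, $[M'/M]\le f$ and
$g\wedge e(M')\not\le e(M)$.

\medskip
\noindent{\bf Claim.} Let $f\le u_\eta$ be nonzero and over $N$.
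\begin{enumerate}
\item[(a)] If a child of $\eta$ has code $y$, then $g_y$ hangs on $f$.
\item[(b)] If $\bigvee_{\xi\in W}u_\xi$ hangs on $f$, then $W$ contains a
proper descendant of $\eta$.
\end{enumerate}

\bp (a) Let $y$ have rank $\gamma$. Choose a nonalgebraic $p\le f$ based on
$N$. Let $M\subseteq N$ be any small a-model containing $M_\eta$ and a fixed
short base of $p$. As $p$ is disjoint from $\Delta_{\gamma+1}$, it does not
have depth $\le\gamma$. So there are a-models $M_1\subseteq M_2$ with
$[M_2/M_1]\le[p]$, and a nonalgebraic $q$, based on a short $B\subseteq M_2$,
that is disjoint from $e(M_1)\vee\Delta_\gamma$. Take a short $C\subseteq M_1$
with $B\ind_C M_1$. Conjugating over the base of $p$, we may assume
$C\subseteq M$. Conjugating over $\acl(C)$, we may then assume $B\ind_C M$. Now
$[B/M]\le[p]$, and $q\perp M$ by (F5).

By (F6) there is a set $R$ of more than $\theta$ children of $\eta$, all with
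code $y$, such that $M$ and the $M_\xi$ $(\xi\in R)$ are independent over
$M_\eta$. Let $N'\subseteq N$ be primary over their union. In $N'$, the types
below $u_\eta$ that are based on $M_\eta$ are free over $M$. Their join is
$u_\eta$, so $\tp(B/M)$ is free over $M$ as well. Conjugating over $M$, we may
assume $B\subseteq N'$. By $\infty$-NDOP,
$[q]\le e(M)\vee\bigvee_{\xi\in R}e(M_\xi)$. Since $q$ is disjoint from
$e(M)\vee\Delta_\gamma$, we get $[q]\le g_y$. So $M'=M[B]$ is as required.

(b) Given a small $A$, close off in $\kappa$ steps to obtain a small subtree
$\tau_0$ containing $\eta$ and a small a-model $M\subseteq N$ with
$A\cup X_{\tau_0}\subseteq M$ and $M\ind_{X_{\tau_0}}X_\tau$. Let $\tau_1$
consist of $\tau_0$ and all nodes that are not proper descendants of $\eta$. By
$(\dagger)$, $[X_{\tau_1}/M]\wedge f=0$. So $[M'/M]\le f$ implies
$M'\ind_M X_{\tau_1}$. By (F5), $e(M')\setminus e(M)$ is then disjoint from
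$u_\xi$ for every coded $\xi\in\tau_1$.
\ep

Suppose that $\tau$ and $\tau'$ give isomorphic models, and identify the models
by an automorphism of $\C$. Then $u=u'$. We show that if $\eta$ and $\eta'$ are
not roots and $f=u_\eta\wedge u'_{\eta'}\ne0$, then they have the same code.
They certainly have the same width. By the Claim, $\eta$ has positive rank if
and only if $u$ hangs on $f$, and likewise for $\eta'$. So they have the same
rank, and we argue by induction on it.

In rank $0$ the width determines the code. In positive rank, let the codes be
$(s,x)$ and $(s',x')$, and let $y\in x$. By induction, and since $u=u'$, we
have $g_y=g'_y$. This element hangs on $f$, so $y$ is the code of a proper
descendant of $\eta'$. As $s$ and $s'$ have the same rank, this forces $s=s'$
and $y\in x'$. By symmetry $x=x'$.

Thus $g_y=g'_y$ for every code $y$ of rank $<\beta$. By (a), the codes of the
children of the root are exactly the codes $y$ at positions of length two with
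$g_y\ne0$. So the two roots have the same code.
\ep

\section{A theory built from an ultrafilter}

Fix a nonprincipal ultrafilter $U$ on an infinite cardinal $\Lambda$. We build
a theory with a set $P$ that carries no structure, and with regular types
$r_{\abar}$ for $\abar\in P^\Lambda$ whose nonorthogonality classes are indexed
by the ultrapower $P^\Lambda/U$. A single parameter must be able to move
infinitely many coordinates of $\abar$. The two vector spaces below supply such
parameters without creating DOP.

The theory $T_U$ has sorts $V$, $Q$ and $S$, and the following axioms.
\begin{enumerate}
\item $V$ and $Q$ are vector spaces over ${\mathbb F}_2$, and $P\subseteq V$ is
infinite and linearly independent.
\item For $i<\Lambda$, $\pi_i:Q\to V$ is linear. For each finite
$F\subseteq\Lambda$, the map $(\pi_i)_{i\in F}:Q\to V^F$ is onto.
\item $S$ is nonempty, and $g_i:S\to P$ for $i<\Lambda$. For each
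$Y\subseteq\Lambda$ with $Y\notin U$ there is a function $f_Y:Q\times S\to S$,
and every $f_Y(c,\cdot)$ is an involution. If $i\in Y$ and $\pi_i(c)=a+b$ with
$a\ne b$ in $P$, then $g_i(f_Y(c,x))$ is the image of $g_i(x)$ under the
transposition $(a\ b)$. In every other case $g_i(f_Y(c,x))=g_i(x)$.
\item A nonempty composition of maps $f_Y(c,\cdot)$, in which consecutive pairs
$(Y,c)$ are distinct, has no fixed point.
\end{enumerate}
The language has size $2^\Lambda$. Let $\Gamma$ be the free product of groups
of order two, one for each {\em letter\/} $(Y,c)$. It acts freely on $S$, and
it acts on $P^\Lambda$ by the rule in Axiom~3. The {\em address\/}
$g(x)=\langle g_i(x):i<\Lambda\rangle$ is equivariant, and $\Gamma$ preserves
the class of each address modulo $U$. For a model, let $P$ be a basis of $V$,
let $Q=V^\Lambda$ and $S=\Gamma$, and put $g(\gamma)=\gamma\abar$ for any fixed
$\abar$.

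For a substructure $A$, possibly with $S(A)$ empty, let $\Gamma(A)$ be
generated by the letters $(Y,c)$ with $c\in A$. Call $A$ {\em closed\/} if
\begin{itemize}
\item whenever a sum of distinct elements of $P$ is in $A$, so are the
summands; and
\item whenever $x$ and $\gamma x$ are in $A$, we have $\gamma\in\Gamma(A)$.
\end{itemize}
The closure of a set is contained in its algebraic closure. A {\em step\/} over
a closed $A$ adjoins an element of one of four kinds:
\begin{itemize}
\item[$p_P$:] an element of $P\setminus A$;
\item[$p_V$:] an element of $V$ outside $V(A)+{\rm span}(P)$;
\item[$p_{\vbar}$:] an element $c\in Q\setminus A$ with
$\langle\pi_i(c):i<\Lambda\rangle=\vbar$, where $\vbar\in V(A)^\Lambda$;
\item[$r_{\abar}$:] an element of $S$ outside $\Gamma\cdot S(A)$ with address
$\abar$, where $\abar\in P(A)^\Lambda$.
\end{itemize}

\begin{Lemma}\label{qe}
$T_U$ is complete and stable, and isomorphisms between closed substructures are
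elementary. Also $\kappa(T_U)>\Lambda$.
\end{Lemma}

\bp The substructure $A'$ generated by a step is closed, and its isomorphism
type over $A$ depends only on the label of the step. In the first two cases
only $V(A)$ grows, by one dimension. The set $P(A)$ gains one point in the
first case and none in the second. In the last two cases, representatives of
the $\Gamma(A)$-orbits of $S(A)$ lie in distinct $\Gamma$-orbits. Together with
the new element in the fourth case, they generate $S(A')$ freely over
$\Gamma(A')$. The transpositions involved are determined by $A$ and preserve
$P(A)$.

Any element is reached from $A$ in at most $|T|$ steps, which can be taken
inside any closed set containing $A$ and that element. An element of $V$ needs
finitely many steps. For $c\in Q$, first adjoin the $\pi_i(c)$. For
$x\in\Gamma\cdot S(A)$, adjoin the letters of a reduced word leading from
$S(A)$ to $x$. For any other $x\in S$, first adjoin its address.

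If $|A|\le|T|$, then each step can be taken in any $|T|^+$-saturated model. For
the first three kinds this follows from Axioms 1 and 2 by compactness. For the
fourth, fix a finite $F\subseteq\Lambda$, a finite set ${\mathcal Y}$ of
indices $Y$, and $x_1,\dots,x_n\in S$. Using $f_F$, find $x$ whose address
agrees with $\abar$ on $F$. Choose a finite $Y\notin{\mathcal Y}$ disjoint from
$F$. The addresses of the points $f_Y(c,x)$, for $c\in Q$, also agree with
$\abar$ on $F$. By freeness these points lie in distinct orbits of the subgroup
generated by the letters with index in ${\mathcal Y}$. So one of them avoids
the orbits of the $x_j$ under that subgroup, and compactness applies.

Hence the isomorphisms between closed substructures of size $\le|T|$ of two
$|T|^+$-saturated models form a back-and-forth system. It contains the
isomorphism between the zero substructures. Counting sequences of steps, there
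are at most $(|A|+2)^{|T|}$ 1-types over a closed $A$, so $T_U$ is stable.
Finally, if the $\pi_i(c)$ are distinct elements of $P$, then the types of $c$
over the initial segments of this sequence form a forking chain of length
$\Lambda$.
\ep

So the four labels denote complete types over $\C$, each based on the
parameters displayed. Since $\kappa>\Lambda$, an a-model $M$ contains an
element of $Q$ with any prescribed coordinates in $V(M)^\Lambda$. Recall that
{\em NDIDIP\/} says that $e(N)=\bigvee_n e(M_n)$ whenever $N$ is primary over
the union of an increasing $\omega$-chain of a-models $M_n$.

\begin{Proposition}\label{example}
$T_U$ has enough regular types, has NDOP, is shallow, and fails
$\infty$-NDOP. If $U$ is countably complete, then $T_U$ has NDIDIP.
\end{Proposition}

\bp The forking extensions of $p_P$ and $p_{\vbar}$ are algebraic. A
realization of a forking extension of $p_V$ is definable from parameters and
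elements of $P$, and steps of the first kind cannot make $p_V$ fork. A
realization of a forking extension of $r_{\abar}$ is definable from parameters
and elements of $Q$, and steps of the first three kinds cannot make $r_{\abar}$
fork. So all of these types are regular, and $r_{\abar}$ is orthogonal to
$p_P$, $p_V$ and $p_{\vbar}$. Each $p_{\vbar}$ is a translate of $p_{\bar0}$.

If $\abar$ and $\bbar$ differ modulo $U$, then points with these addresses are
never in the same orbit, so $r_{\abar}\perp r_{\bbar}$. Otherwise
$Y=\{i:a_i\ne b_i\}\notin U$. If $\pi_i(c)=a_i+b_i$ for all $i$, then
$f_Y(c,\cdot)$ maps $r_{\abar}$ to $r_{\bbar}$. So $[r_{\abar}]=[r_{\bbar}]$
exactly when $\abar$ and $\bbar$ agree modulo $U$.

If $M$ is an a-model and $d\notin M$, then $M[d]$ contains a step over $M$.
Hence there are enough regular types, and by Lemma~\ref{cc}(2),
$$e(M)=[p_P]\vee[p_V]\vee[p_{\bar0}]\vee
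\bigvee\{[r_{\abar}]:\abar\in P(M)^\Lambda\}.\eqno(\ddagger)$$

Let $N$ be primary over a set $X$ that contains an a-model $M$. A point of $P$
outside the closure of $X$ is independent from $X$ over $M$, so by (F2) it is
not in $N$. Suppose that $X=\bigcup_iM_i$, where the a-models $M_i$ form a
chain or are independent over $M$. Then $P(N)=\bigcup_iP(M_i)$. For a chain
this holds because $X$ is closed. For an independent family, build each $M_i$
from $M$ by steps. By independence these remain steps of the same kind when
they are performed one model after another.

For two models $M_0,M_1$ and $\abar\in P(N)^\Lambda$, one of the sets
$\{i:a_i\in M_\ell\}$ is in $U$. By $(\ddagger)$ this gives NDOP. If $U$ is
countably complete, the same argument gives NDIDIP. On the other hand, let
$a_i$ $(i<\Lambda)$ be distinct points of $P\setminus M$ and let $M_i=M[a_i]$.
Then $P(M_i)=P(M)\cup\{a_i\}$. As $U$ is nonprincipal, $r_{\abar}$ is
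orthogonal to every $M_i$. So $\infty$-NDOP fails.

Finally, if $\tp(M'/M)\perp p_P$, then $P(M')=P(M)$, so $e(M')=e(M)$. Thus
every atom other than $[p_P]$ has depth $\le0$, and $\Delta_2=1$.
\ep

The last paragraph also shows that there is no strictly increasing chain of
a-models with $\tp(M_2/M_1)\perp M_0$ and $\tp(M_3/M_2)\perp M_1$. So $T_U$ is
shallow in the sense of \cite{LSh2} as well.

\section{Applications}

We begin with the Main Gap.

\begin{Theorem}\label{gap}
Let $T$ be a stable theory in a language of any size, let $\kappa\ge\kappa(T)$
be regular and uncountable, and put $\lambda=\aleph_\alpha$ and
$\nu=|\alpha|+\aleph_0$.
\begin{enumerate}
\item If $T$ fails $\infty$-NDOP or is deep, then $I(\lambda)=2^\lambda$
whenever $\lambda=\lambda^{<\kappa}$ and $\alpha\ge\theta^+$.
\item If $T$ is steady, has $\infty$-NDOP, and is shallow of depth $d$, then
$d<\theta^+$ and every a-model is primary over a well-founded independent tree
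of a-models of size at most $\theta$. For every $\lambda$,
$$I(\lambda)\le
\begin{cases}
\beth_{d-1}(\nu^\theta)&\hbox{if $d$ is finite,}\\
\beth_{d+1}(\nu^\theta)&\hbox{if $d$ is infinite.}
\end{cases}$$
\end{enumerate}
\end{Theorem}

\bp (1) Apply Proposition~\ref{dop} if $\infty$-NDOP fails, and otherwise
Proposition~\ref{deep} with $\beta=\alpha+1$.

(2) Let $M$ be a small a-model. Call an a-model $K\supseteq M$ a {\em
$\beta$-extension\/} of $M$ if it is dominated over $M$ by a short $b\in K$
such that $\tp(b/M)$ has depth $\le\beta$. Then $e(K)\le e(M)\vee\Delta_\beta$.
For any a-model $M'$ with $Mb\subseteq M'\subseteq K$, domination gives
$[K/M']\wedge e(M)=0$. Hence $[K/M']\le\Delta_\beta$.

If $\beta=0$, this says that $K=M[b]$. If $\beta>0$, apply
Proposition~\ref{decomp} to $K$ with $A=Mb$. It shows that $K$ is primary over
a small $M'\supseteq M$ together with an independent family of
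$\gamma$-extensions of $M'$, for various $\gamma<\beta$. In the same way, any
a-model is primary over a small a-model together with an independent family of
$\gamma$-extensions with $\gamma<d$. Induction on $\beta$, using (F2), gives
the tree.

Let $n_\beta$ be the supremum, over small $M$, of the number of
$\beta$-extensions of $M$ of size $\le\lambda$, up to isomorphism over $M$.
Then $n_0\le\theta$. By (F1), a $\beta$-extension with $\beta>0$ is determined
by $M'$ and by the number of members of the family of each isomorphism type
over $M'$. So
$$n_\beta\le2^\theta\cdot\nu^{\sum_{\gamma<\beta}n_\gamma},$$
and the same expression with $\beta=d$ bounds $I(\lambda)$. The stated bounds
follow by induction.
\ep

Proposition~\ref{deep} shows that these bounds are close to the truth. In case
(2), if $2\le d<\omega$, $\nu^\theta=\nu$ and $\lambda^{<\kappa}=\lambda$, then
$I(\lambda)=\min(2^\lambda,\beth_{d-1}(\nu))$.

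Next, $\infty$-NDOP cannot be weakened to NDOP in Theorem~\ref{gap}.

\begin{Theorem}\label{counter}
There is a stable, shallow theory $T$ of size $2^{\aleph_0}$, with NDOP and
enough regular types, that has $2^\lambda$ pairwise nonisomorphic
$|T|^+$-saturated models of size $\lambda$ for every
$\lambda=\lambda^{|T|}>(2^{|T|})^+$.

If $\Lambda$ is a measurable cardinal, there is a theory of size $2^\Lambda$
with all of these properties that also has NDIDIP.
\end{Theorem}

\bp Apply Propositions~\ref{example} and \ref{dop} to $T_U$, with
$\kappa=|T|^+$. For the first statement take $U$ on $\omega$. For the second
take a countably complete $U$ on $\Lambda$.
\ep

Finally, when there are enough regular types, an ultrafilter lies behind every
such example.

\begin{Theorem}\label{meas}
Let $\kappa=|T|^+$, and suppose that $T$ has NDOP and enough regular types.
Then $T$ has $\infty$-NDOP in each of the following cases:
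\begin{enumerate}
\item $T$ has NDIDIP, and no cardinal $\le|T|$ is measurable;
\item the space $2^\omega$ is not a union of $|T|$ meagre sets.
\end{enumerate}
Consequently, for shallow theories with enough regular types, NDOP and NDIDIP
imply $\infty$-NDOP if and only if there is no measurable cardinal. For those
of size $\aleph_1$, NDOP implies $\infty$-NDOP under ${\rm MA}+\neg{\rm CH}$,
and does not imply it under {\rm CH}.
\end{Theorem}

\bp Suppose that $\infty$-NDOP fails, and take the objects given by
Lemma~\ref{witness}. Then $\omega\le\rho\le|T|$. By Lemmas~\ref{steady}(2) and
\ref{cc}(3), we may assume that $[r]$ is an atom. Let $U$ consist of the
$W\subseteq\rho$ such that $[r]\le e(K)$ for some $K$ primary over
$M\cup\bigcup_{i\in W}M_i$. Any partition of $\rho$ into fewer than $\rho$ sets
has a member in $U$. No two disjoint sets are in $U$, by (F2) and (F5), and no
singleton is in $U$. So $U$ is a nonprincipal $\rho$-complete ultrafilter. In
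both cases of the Theorem this forces $\rho=\omega$. The primary models over
the finite initial segments, chosen to form a chain, then contradict NDIDIP.
This settles case (1).

For case (2), fix enumerations of all the models. Let
$\langle M'_n:n<\omega\rangle$ be a copy of $\bar M=\langle M_n:n<\omega\rangle$
over $M$ that is independent from $N^*$ over $M$. For $W\subseteq\omega$, let
$\bar M^W$ have $n$th entry $M_n$ if $n\in W$, and $M'_n$ otherwise. Call $N'$
a {\em $W$-copy\/} if $\bar M^WN'\equiv_M\bar MN^*$, and let $r'$ be the
corresponding conjugate of $r$.

We claim that $W\in U$ if and only if $r\not\perp r'$ for some $W$-copy. If
$W\in U$, then $[r]$ is over a model $K_W\subseteq N^*$ as in
Lemma~\ref{witness}. Some automorphism over $K_W$ takes $\bar M$ to $\bar M^W$,
and it fixes $[r]$. If $W\notin U$, then $[r']\le e(K')$ for some $K'$ primary
over $\bigcup_{n\notin W}M'_n$. As $K'\ind_M N^*$, (F5) gives $r\perp r'$.

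Now $r\not\perp r'$ if and only if there are a formula $\varphi$, a finite
tuple $d$, and realizations $c$ of $r|N^*N'd$ and $c'$ of $r'|N^*N'd$, such
that $\varphi(c,c',d)$ holds and $\varphi(c,y,d)\notin r'$. For fixed
$\varphi$, definability of types makes this a type-definable condition on
$(N',c,c',d)$. Each formula mentions only finitely many entries of $\bar M^W$.
So by compactness, the set of $W$ for which some $W$-copy satisfies the
condition is closed in $2^\omega$. Thus $U$ is a union of $|T|$ closed sets.
These are nowhere dense, because $U$ contains no finite set. Together with
their images under complementation they cover $2^\omega$, contrary to (2).

The last two sentences of the Theorem follow from cases (1) and (2) and
Proposition~\ref{example}.
\ep

\end{document}
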